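\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\intprod}{\mathbin{\lrcorner}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Thin Tubes, Stokes' Theorem, and the\\ Multisymplectic Form Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the multisymplectic form formula of
Marsden, Patrick and Shkoller. Two first variations thicken a solution of the
field equations into a tube of radius $\epsilon$. The flux of the
multisymplectic form through the wall of the tube is $O(\epsilon^3)$, while
its flux through the ends is, to leading order, $\pi\epsilon^2$ times the
boundary integral in the formula. By Stokes' theorem the two fluxes cancel,
so the integral is zero. The proof needs no manifold of fields, no Cartan
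calculus and no coordinate expression for the form. The Lagrangian may be
degenerate, and the variations need be neither vertical nor tangent to
families of solutions. A strip in place of the tube yields the variational
characterization of the Cartan form and Noether's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to prove the multisymplectic form formula (Marsden, Patrick and
Shkoller [1998], Theorem 4.1; hereafter MPS) from the theorems of Stokes and
Taylor alone. The formula states that if $\phi$ solves the Euler--Lagrange
equations on a region $U$, and $V$ and $W$ solve the linearized equations,
then
\[
\int_{\partial U}(j^1\phi)^*
 [\,j^1V\intprod j^1W\intprod\Omega_{\mathcal L}\,]=0 .
\]
It is the covariant form of conservation of symplecticity, and the property
that multisymplectic integrators are designed to retain.

Conservation laws of this kind go back to the integral invariants of
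Poincar\'e and Cartan [1922]. For fields they appear in Garc\'{\i}a [1974],
Kijowski and Szczyrba [1976], Crnkovi\'c and Witten [1987] and Zuckerman
[1987]; see H\'elein [2011] for the history. We know of three ways to prove
the formula. The first, that of MPS, evaluates $d^2\mathcal S=0$ for the
action $\mathcal S$ on an infinite-dimensional manifold of fields; see also
Vankerschaver, Liao and Leok [2013]. The second computes the divergence of the
symplectic current in coordinates and cancels the terms by the symmetry of
second derivatives, as in Forger and Romero [2005] and McLachlan and Stern
[2020]. This computation is brief, but it treats vertical variations, and the
general case calls for a further reduction. The third, which we regard as
folklore and which is the simplest we know at full generality, rests on the
identity
\begin{equation}\label{identity}
d(v\intprod w\intprod\Omega)
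={\mathfrak L}_v(w\intprod\Omega)-{\mathfrak L}_w(v\intprod\Omega)
-[v,w]\intprod\Omega
\end{equation}
for closed forms $\Omega$, a case of the extended Cartan formula (see Madsen
and Swann [2013], Lemma 3.4). One derives (\ref{identity}) from two
applications of Cartan's formula and the commutation rule for Lie derivatives
and interior products, pulls it back by $j^1\phi$, and applies Stokes'
theorem.

Each of these proofs has two stages: it establishes a differential identity,
and it integrates. The proof given here has only the second stage. We apply
Stokes' theorem once, directly to $\Omega_{\mathcal L}$, and compare the
sizes of the two boundary terms. This is the sense in which the proof is
simpler. A reader who takes (\ref{identity}) as given will find the third
proof shorter on the page; ours dispenses with that identity and with the
calculus behind it.

The closest earlier argument is Cartan's, for a tube of trajectories in
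mechanics (see Arnold [1978], \S44), and shrinking a disk to recover a density
from a flux is equally classical. That argument requires a tube made of exact
solutions, which first variations do not in general provide. What we add is
the observation that exact solutions are unnecessary: the error in the field
equations contributes one order too late to matter. We have not seen the
formula proved in this way.

\paragraph{Outline of paper.}
\begin{itemize}
\item[\S2] We describe the idea in particle mechanics, with an example in
which no tube of solutions exists.
\item[\S3] We state and prove the formula for field theories. The proof is
independent of the rest of the paper. We then treat the other continuous
results at the center of MPS, the variational characterization of the Cartan
form and Noether's theorem.
\item[\S4] We remark on the hypotheses used and on discrete field theories.
\end{itemize}

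\section{Lagrangian Mechanics}

\paragraph{Tubes of trajectories.}
A Lagrangian $L$ on $TQ$ defines the forms
\[
\Theta=L\,dt+\frac{\partial L}{\partial\dot q^i}(dq^i-\dot q^i\,dt),
\qquad \Omega=-d\Theta
\]
on $\mathbb R\times TQ$, and a curve in $Q$ solves the Euler--Lagrange
equations exactly when its lift is tangent to the kernel of $\Omega$. Consider
a family of solutions on $[t_0,t_1]$ parametrized by a disk. It sweeps out a
solid tube whose wall is ruled by trajectories, so $\Omega$ vanishes on the
wall. Since $\Omega$ is closed, its fluxes through the two ends agree. This is
Cartan's proof of symplecticity.

\paragraph{Tubes of approximate trajectories.}
Solutions of the linearized equations need not come from such a family. On
$Q=\mathbb R^3$ take
\[
L=q^1\dot q^2+q^3\bigl((q^1)^2+(q^2)^2\bigr),
\]
whose Euler--Lagrange equations are
\[
\dot q^2+2q^3q^1=0,\qquad \dot q^1-2q^3q^2=0,\qquad (q^1)^2+(q^2)^2=0 .
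\]
Every solution has $q^1=q^2=0$. Nevertheless $\partial/\partial q^1$ and
$\partial/\partial q^2$ solve the equations linearized at $q=0$, and $\Omega$
takes the value $-1$ on this pair. Moving along these two directions produces
the constant curves $q=(a_1,a_2,0)$, which violate the equations by
$a_1^2+a_2^2$. An error of this size is harmless, for the following reason.

\begin{quote}\it
On a tube of radius $\epsilon$ generated by first variations, the equations
of motion fail by $O(\epsilon^2)$. The wall has circumference $O(\epsilon)$,
so the flux through it is $O(\epsilon^3)$. Hence the fluxes through the ends
agree at order $\epsilon^2$.
\end{quote}

\section{Classical Field Theory}

\paragraph{Multisymplectic geometry.}
All objects are smooth. Let $Y\to X$ be a fiber bundle over an oriented
$(n+1)$-manifold, let $(x^\mu,y^A,v^A{}_\mu)$ be adapted coordinates on its
first jet bundle $J^1Y$, and let $\mathcal L=L\,d^{n+1}x$ be a Lagrangian
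density. Put $d^nx_\mu=\partial_\mu\intprod d^{n+1}x$,
$\theta^A=dy^A-v^A{}_\mu dx^\mu$ and
$p_A{}^\mu=\partial L/\partial v^A{}_\mu$. The {\bfi Cartan form} and the
{\bfi multisymplectic form} are
\begin{equation}\label{cartan}
\Theta_{\mathcal L}=L\,d^{n+1}x+p_A{}^\mu\,\theta^A\wedge d^nx_\mu,
\qquad \Omega_{\mathcal L}=-d\Theta_{\mathcal L}.
\end{equation}
It is standard that these do not depend on the chart; a proof is included in
Theorem \ref{thm_cartan}.

A {\bfi region} is a compact $(n+1)$-dimensional submanifold $U\subset X$
with piecewise smooth boundary. A {\bfi variation} is a vector field $V$ on
$Y$ that projects to a vector field on $X$. Its flow carries sections to
sections, and so induces a flow $\eta^V_\lambda$ on $J^1Y$, whose generator
is written $j^1V$.\footnote{Our $U$ and $\phi$ are the $U_X$ and
$\phi\circ\phi_X^{-1}$ of MPS, where compactness is tacit and vectors along
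$\phi$ are extended to variations as above. If $U$ meets $\partial X$, attach
a collar to $X$ and extend the data smoothly, so that the flows exist near
$U$. This changes neither hypotheses nor conclusions.} The Lie derivative of
a form $\beta$ is, by definition,
${\mathfrak L}_{j^1V}\beta=\frac{d}{d\lambda}\big|_{0}(\eta^V_\lambda)^*\beta$.

We use Stokes' theorem in the form $\int_c d\beta=\int_{\partial c}\beta$ for
smooth chains $c$, with the usual orientation rule
$\partial(A\times B)=\partial A\times B+(-1)^{\dim A}A\times\partial B$.

\paragraph{The multisymplectic form formula.}
The following definitions are those of MPS.

\begin{defn}\label{def}
A section $\phi$ over a region $U$ is a {\bfi solution} if
\begin{equation}\label{sol}
(j^1\phi)^*[Z\intprod\Omega_{\mathcal L}]=0
\end{equation}
for every vector field $Z$ on $J^1Y$. A variation $V$ is a {\bfi first
variation} at the solution $\phi$ if, for every such $Z$,
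\begin{equation}\label{lin}
(j^1\phi)^*{\mathfrak L}_{j^1V}[Z\intprod\Omega_{\mathcal L}]=0 .
\end{equation}
\end{defn}

\begin{thm}[Multisymplectic form formula]\label{main}
Let $\phi$ be a solution over $U$, and let $V$ and $W$ be first variations at
$\phi$. Then
\begin{equation}\label{mff}
\int_{\partial U}(j^1\phi)^*
 [\,j^1V\intprod j^1W\intprod\Omega_{\mathcal L}\,]=0 .
\end{equation}
\end{thm}

\paragraph{Proof.}
For small $a=(a_1,a_2)\in\mathbb R^2$ and $x\in U$, set
\[
\Psi(a,x)=\sigma_a(x)=\eta^V_{a_1}\circ\eta^W_{a_2}\circ j^1\phi\,(x).
\]
For each $Z$, the form $\sigma_a^*[Z\intprod\Omega_{\mathcal L}]$ vanishes at
$a=0$ by (\ref{sol}), and so do its two partial derivatives in $a$, by
(\ref{lin}). By Taylor's theorem it is $O(|a|^2)$. Fix Riemannian metrics on
$X$ and $J^1Y$, and take for $Z$ the coordinate fields of finitely many charts
covering the compact set $j^1\phi(U)$. Linearity in $Z$ then gives
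\begin{equation}\label{small}
\bigl|\Omega_{\mathcal L}(z,T\sigma_a e_0,\dots,T\sigma_a e_n)\bigr|
\le C\,|a|^2\,|z|
\end{equation}
for all $x\in U$, all orthonormal bases $e_0,\dots,e_n$ of $T_xX$, and all
tangent vectors $z$ at $\sigma_a(x)$.

Let $D$ be the disk $|a|\le\epsilon$. Since $\Omega_{\mathcal L}$ is closed,
Stokes' theorem on the tube $D\times U$ reads
\begin{equation}\label{tube}
\int_{\partial D\times U}\Psi^*\Omega_{\mathcal L}
+\int_{D\times\partial U}\Psi^*\Omega_{\mathcal L}=0 .
\end{equation}
The first integrand is $O(\epsilon^2)$ by (\ref{small}), where $z$ is the
derivative of $\Psi$ along the unit tangent to $\partial D$, a bounded vector.
As $\partial D$ has length $2\pi\epsilon$, the first integral is
$O(\epsilon^3)$.

In the second integral, integrate first over $\partial U$. The result is a
continuous function of $a$, with value
\[
I=\int_{\partial U}(j^1\phi)^*
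 [\,j^1W\intprod j^1V\intprod\Omega_{\mathcal L}\,]
\]
at $a=0$, because there $\partial\Psi/\partial a_1=j^1V$ and
$\partial\Psi/\partial a_2=j^1W$. So the second integral is
$\pi\epsilon^2I+o(\epsilon^2)$. Dividing (\ref{tube}) by $\epsilon^2$ and
letting $\epsilon\to0$ gives $I=0$, which is (\ref{mff}).
\quad$\blacksquare$

\paragraph{Example: nonlinear wave equation.}
Take $X=\mathbb R^2$, $Y=X\times\mathbb R$ and
$L=\frac12(v_0^2-v_1^2)+N(y)$. With $\Box=\partial_0^2-\partial_1^2$, the
field equation is $\Box\phi=N'(\phi)$. A function $V$ on $X$, viewed as a
vertical vector field, is a first variation when $\Box V=N''(\phi)V$. The tube
consists of the jets of the fields $\phi+u$ with $u=a_1V+a_2W$, and
(\ref{small}) expresses the fact that
\[
\Box(\phi+u)-N'(\phi+u)=N'(\phi)+N''(\phi)u-N'(\phi+u)=O(|a|^2).
\]
Formula (\ref{mff}) becomes
\[
\int_{\partial U}(VW_{,0}-WV_{,0})\,dx^1+(VW_{,1}-WV_{,1})\,dx^0=0 .
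\]

\paragraph{The Cartan form from the action.}
Replacing the disk by an interval gives Theorem 4.4 of MPS, with the
correction noted below. The resulting first variation formula is classical
(see Goldschmidt and Sternberg [1973]), and we claim no novelty for it.

Let $\mathcal S(\phi)=\int_U\mathcal L(j^1\phi)$, and let
$d\mathcal S_\phi\cdot V$ be its derivative when both $\phi$ and $U$ are moved
by the flow of $V$. Say that an $(n+1)$-form on $J^1Y$ is of {\bfi Cartan
type} if it is locally
\begin{equation}\label{type}
g\,d^{n+1}x+g_A{}^\mu\,\theta^A\wedge d^nx_\mu
\end{equation}
for some functions $g$ and $g_A{}^\mu$ on $J^1Y$. This condition is intrinsic:
it says that the form vanishes on inserting one vector vertical over $Y$, or
two vectors vertical over $X$.

\begin{thm}\label{thm_cartan}
There are a unique map $D_{EL}\mathcal L$, assigning to each second-order jet
$j^2\phi(x)$ an element of $T^*_{\phi(x)}Y\otimes\Lambda^{n+1}(X)_x$, and a
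unique form $\Theta$ of Cartan type, such that
\begin{equation}\label{first}
d\mathcal S_\phi\cdot V=\int_U D_{EL}\mathcal L(j^2\phi)\cdot V
+\int_{\partial U}(j^1\phi)^*[\,j^1V\intprod\Theta\,]
\end{equation}
for all $U$, $\phi$ and $V$. Moreover $\Theta=\Theta_{\mathcal L}$, and
\begin{equation}\label{EL}
\begin{split}
D_{EL}\mathcal L(j^2\phi)\cdot V
&=-(j^1\phi)^*[\,j^1V\intprod\Omega_{\mathcal L}\,]\\
&=\Bigl[\frac{\partial L}{\partial y^A}(j^1\phi)
 -\partial_\mu\bigl(p_A{}^\mu(j^1\phi)\bigr)\Bigr]
 (V^A-\phi^A_{,\nu}V^\nu)\,d^{n+1}x .
\end{split}
\end{equation}
\end{thm}

\paragraph{Proof.}
Suppose first that $\phi(U)$ lies in one chart, and put
$G(\lambda,x)=\eta^V_\lambda(j^1\phi(x))$. The forms $\theta^A$ pull back to
zero on jets of sections, so the action of the displaced section is
$\mathcal S_\lambda=\int_UG(\lambda,\cdot)^*\Theta_{\mathcal L}$. Stokes'
theorem on the strip $[0,\epsilon]\times U$ gives
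\[
\mathcal S_\epsilon-\mathcal S_0
=-\int_{[0,\epsilon]\times U}G^*\Omega_{\mathcal L}
+\int_{[0,\epsilon]\times\partial U}G^*\Theta_{\mathcal L}.
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$ yields (\ref{first}), with
the interior term given by the first line of (\ref{EL}). Since
$d\theta^A\wedge d^nx_\mu=-dv^A{}_\mu\wedge d^{n+1}x$, differentiation of
(\ref{cartan}) gives
\begin{equation}\label{omega}
\Omega_{\mathcal L}=\theta^A\wedge
\Bigl(dp_A{}^\mu\wedge d^nx_\mu
-\frac{\partial L}{\partial y^A}\,d^{n+1}x\Bigr),
\end{equation}
and the second line of (\ref{EL}) follows from $(j^1\phi)^*\theta^A=0$.

For uniqueness, let $(E,\Delta)$ be the difference of two pairs satisfying
(\ref{first}), and replace $V$ by $fV$, where $f$ is a function on $X$. If $f$
is supported in the interior of $U$, the boundary term drops out and
$\int_Uf\,E\cdot V=0$; hence $E=0$. Write $\Delta$ as in (\ref{type}). For
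arbitrary $f$ and $U$ we now have $\int_{\partial U}fJ=0$, where
\[
J=(j^1\phi)^*[\,j^1V\intprod\Delta\,]
=\bigl(gV^\mu+g_A{}^\mu(V^A-\phi^A_{,\nu}V^\nu)\bigr)\,d^nx_\mu .
\]
As $\partial U$ can be tangent to any hyperplane, $J=0$. The jet of $\phi$ and
the value of $V$ at a point are arbitrary, so $g_A{}^\mu=0$ and $g=0$.

This uniqueness argument is local, so the pairs defined in two charts agree on
their overlap. Thus $\Theta_{\mathcal L}$ and $D_{EL}\mathcal L$ are globally
defined, and the strip argument applies to every region.
\quad$\blacksquare$

\paragraph{Remark.}
MPS state uniqueness among all $(n+1)$-forms, but some restriction such as
(\ref{type}) is needed. For $Y=\mathbb R^2\times\mathbb R^2$ over
$X=\mathbb R^2$, adding $\theta^1\wedge\theta^2$ to $\Theta$ does not change
(\ref{first}). This is the familiar freedom in the choice of a Lepage
equivalent (see Saunders [2023]). The minus sign in (\ref{EL}) comes from the
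convention $\Omega_{\mathcal L}=-d\Theta_{\mathcal L}$. Note also that by
(\ref{omega}), condition (\ref{sol}) is equivalent to the Euler--Lagrange
equations.

\paragraph{Noether's theorem.}
If the flow of $V$ preserves the action and $\phi$ is a solution, then the
left side and the interior term of (\ref{first}) both vanish. What remains is
the conservation law
$\int_{\partial U}(j^1\phi)^*[\,j^1V\intprod\Theta_{\mathcal L}\,]=0$.

\section{Concluding Remarks}

\paragraph{What the proof uses.}
The only property of $\Omega_{\mathcal L}$ used in Theorem \ref{main} is that
it is closed, and the fields $j^1V$ and $j^1W$ enter only through their flows.
The proof therefore applies verbatim to any closed $(n+2)$-form on any
manifold, any map of $U$ into that manifold satisfying (\ref{sol}), and any
two vector fields satisfying (\ref{lin}). This includes the multisymplectic
form on $J^3Y$ that Kouranbaeva and Shkoller [2000] use for second-order
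Lagrangians.

\paragraph{Discrete field theories.}
The derivation of the discrete formula in MPS is already short, but the same
estimate covers it. There the fields form a finite-dimensional manifold, and
the discrete action satisfies $dS=\alpha+\theta_L$, where $\alpha$ collects
the derivatives with respect to interior values and $\theta_L$ those with
respect to boundary values. Solutions are the zeros of $\alpha$. Let $\Psi$
map a disk into this manifold, with $\Psi(0)$ a solution and with partial
derivatives $V$, $W$ at $0$ that solve the linearized equations. Then
$\alpha(\Psi(a))=O(|a|^2)$. Since $dS$ integrates to zero around a loop,
\[
\int_D\Psi^*d\theta_L=\int_{\partial D}\Psi^*\theta_L
=-\int_{\partial D}\Psi^*\alpha=O(\epsilon^3).
\]
Hence $d\theta_L(V,W)=0$, which is the discrete multisymplectic form formula.

\subsection*{References}
\addcontentsline{toc}{section}{References}
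\begin{description}

\item Arnold, V.I. [1978] {\it Mathematical Methods of Classical Mechanics.}
Graduate Texts in Math. {\bf 60}, Springer-Verlag.

\item Cartan, \'E. [1922] {\it Le\c{c}ons sur les invariants int\'egraux.}
Hermann, Paris.

\item Crnkovi\'c, \v{C}. and E. Witten [1987] Covariant description of
canonical formalism in geometrical theories. In {\it Three Hundred Years of
Gravitation}, Cambridge University Press, 676--684.

\item Forger, M. and S.V. Romero [2005] Covariant Poisson brackets in
geometric field theory. {\it Comm. Math. Phys.} {\bf 256}, 375--410.

\item Garc\'{\i}a, P.L. [1974] The Poincar\'e--Cartan invariant in the
calculus of variations. {\it Symposia Math.} {\bf 14}, 219--246.

\item Goldschmidt, H. and S. Sternberg [1973] The Hamilton--Cartan formalism
in the calculus of variations. {\it Ann. Inst. Fourier} {\bf 23}, 203--267.

\item H\'elein, F. [2011] Multisymplectic formalism and the covariant phase
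space. arXiv:1106.2086.

\item Kijowski, J. and W. Szczyrba [1976] A canonical structure for classical
field theories. {\it Comm. Math. Phys.} {\bf 46}, 183--206.

\item Kouranbaeva, S. and S. Shkoller [2000] A variational approach to
second-order multisymplectic field theory. {\it J. Geom. Phys.} {\bf 35},
333--366.

\item Madsen, T.B. and A. Swann [2013] Closed forms and multi-moment maps.
{\it Geom. Dedicata} {\bf 165}, 25--52.

\item Marsden, J.E., G.W. Patrick and S. Shkoller [1998] Multisymplectic
geometry, variational integrators, and nonlinear PDEs. {\it Comm. Math. Phys.}
{\bf 199}, 351--395.

\item McLachlan, R.I. and A. Stern [2020] Multisymplecticity of hybridizable
discontinuous Galerkin methods. {\it Found. Comput. Math.} {\bf 20}, 35--69.

\item Saunders, D. [2023] Lepage equivalents and the variational bicomplex.
arXiv:2309.01594.

\item Vankerschaver, J., C. Liao and M. Leok [2013] Generating functionals and
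Lagrangian partial differential equations. {\it J. Math. Phys.} {\bf 54},
082901.

\item Zuckerman, G.J. [1987] Action principles and global geometry. In
{\it Mathematical Aspects of String Theory}, World Scientific, 259--284.

\end{description}
\end{document}
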